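\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}

\begin{document}

\title{Global splitting of isometries between real JB$^*$-triples}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $T:A\to B$ be a distance preserving map between real JB$^*$-triples with $T(0)=0$. Neither linearity nor surjectivity is assumed. We say that $T$ splits if it is the sum of an injective triple homomorphism $A\to B''$ and a map with orthogonal range. We prove that
\begin{enumerate}[$(a)$]
\item if $A$ is separated by its representations on $\R$ and on Cartan factors of rank at least two, then $T$ splits if, and only if, $T(A)$ is a nonexpansive retract of the subtriple it generates;
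\item $T$ splits on every subtriple of $A$ isomorphic to a subtriple of some $C(K,\R)$, in particular on every singly generated one;
\item $T$ splits whenever $A$ is a real or complex Cartan factor of finite rank $r\geq 2$ and $B$ has rank at most $2r-2$.
\end{enumerate}
These results make the local theorem of M.~Apazoglou and A.M.~Peralta non-linear and, under the stated conditions, global. Examples show that the factors omitted in $(a)$ must be omitted, that the class of subtriples in $(b)$ cannot be enlarged, and that the bound in $(c)$ is optimal for every $r$.
\end{abstract}

\section{Introduction}

By Kadison's theorem \cite{Kad}, a linear isometry of one complex C$^*$-algebra onto another preserves the triple product $\{a,b,c\}=\frac12(ab^*c+cb^*a)$. Surjective linear isometries between real JB$^*$-triples also preserve the product, provided that no Cartan factor of rank one occurs in the bidual \cite{FMP}. Isometries which are not onto are much harder to control, since every Banach space embeds in some $C(K)$. The general results about them are local. Following work of C.-H.~Chu and N.-C.~Wong \cite{CW} and of C.-H.~Chu and M.~Mackey \cite{CM} in the complex case, M.~Apazoglou and A.M.~Peralta \cite{AP} proved that, for a linear isometry $T:A\to B$ between real JB$^*$-triples and $a\in A$, there is a tripotent $u\in B''$ with
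\begin{equation}\label{AP}
\{u,T\{f,g,h\},u\}=\{u,\{Tf,Tg,Th\},u\},\qquad \|\{u,Tf,u\}\|=\|f\|,
\end{equation}
for all $f,g,h$ in the subtriple $A_a$ generated by $a$.

The global statement one would like is modelled on Holszty\'nski's theorem for $C(K)$ \cite{Ho} (see \cite{Vi} for non-linear maps). Let us say that $T$ \emph{splits} if $T=\pi+S$, where $\pi:A\to B''$ is an injective triple homomorphism and $S(A)\perp\pi(A)$. Results of this kind are known for complete isometries between C$^*$-algebras \cite{BH}, for complex linear isometries with contractively complemented range \cite{FR2}, and for holomorphic isometries between bounded symmetric domains of equal rank \cite{LW}. W.-S.~Cheung, C.-K.~Li and Y.-T.~Poon \cite{CLP} treated complex linear isometries $M_n(\C)\to M_k(\C)$ with $k\leq 2n-1$, and hermitian matrices with $k\le 2n-2$. Recently, M.~Mori \cite{Mo} described the linear isometries of finite corank between unital C$^*$-algebras, and disproved the general form proposed in \cite{CLP} for larger $k$.

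Our aim is to decide when an isometry splits. In this paper an \emph{isometry} is a distance preserving map with $T(0)=0$; it need not be linear. We write $B_T$ for the closed subtriple generated by $T(A)$. A real or complex Cartan factor is called \emph{Hilbertian} if it has rank one and is not $\R$. We call $A$ \emph{admissible} if its representations on non-Hilbertian factors separate points. This class contains every $A_a$, every JB-algebra, and every real C$^*$-algebra without quotients isomorphic to $\C$ or $\mathbb H$. Our main result (Theorem \ref{main}) states that, for admissible $A$, the following are equivalent:
\begin{enumerate}[$(a)$]
\item $T$ splits;
\item $T^{-1}$ extends to a triple homomorphism from $B_T$ onto $A$;
\item $T(A)$ is a nonexpansive retract of $B_T$.
\end{enumerate}
The criterion can be tested on one representation at a time, and in that form it holds precisely for the admissible triples. It is automatic for representations on $\R$. This gives \eqref{AP} without linearity, and identifies exactly the subtriples on which \eqref{AP} always holds (Theorem \ref{local}).

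We finish with a global theorem which needs no retraction. Every isometry from a factor of finite rank $r\geq2$ into a real JB$^*$-triple of rank at most $2r-2$ splits (Theorem \ref{rank}), and this fails in rank $2r-1$ (Example \ref{sharp}). The theorem extends the two results of \cite{CLP} quoted above to all real and complex Cartan factors of finite rank at least two. We do not claim that the bound is optimal for each individual factor, and we do not describe the isometries which fail to split.

As in Y.~Friedman and B.~Russo's work on contractive projections \cite{FR2}, our homomorphism is built from support tripotents. The complex theory cannot be quoted here. Real isometries do not complexify to isometries \cite{AP}, and the contractive projection theorem fails for real JB$^*$-triples \cite{St}. It is replaced by the Peirce calculus of the next section. The non-linear arguments use ideas of Figiel and Lindenstrauss.

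\section{Preliminaries: minimal tripotents in real Cartan factors}

A real JB$^*$-triple is a closed real subtriple of a complex one. We refer to \cite{IKR} and \cite[\S2]{AP} for the basic theory. Linear means real linear, and normal means weak$^*$ continuous. The bidual $A''$ is a real JBW$^*$-triple, so its product is separately normal \cite{MP}. Triple homomorphisms are contractive, have closed range, and are isometric when injective.

We write $D(a,b)x=\{a,b,x\}$ and $Q(a)x=\{a,x,a\}$, and $x^{[n]}$ denotes an odd power of $x$. A tripotent $v$ has Peirce spaces $A_k(v)$ and contractive Peirce projections $P_k(v)$, $k=0,1,2$. Further, $A_2(v)=A^1(v)\oplus A^{-1}(v)$, where $Q(v)=\pm1$ on $A^{\pm1}(v)$. The space $A^1(v)$ is a JB-algebra with unit $v$, and it is the range of the projection $P^1(v)=\frac12(Q(v)^2+Q(v))$.

Orthogonality, $a\perp b$, means $D(a,b)=0$, or equivalently $\{a,a,b\}=0$. It implies $\|a+b\|=\max\{\|a\|,\|b\|\}$. The annihilator $X^\perp$ of a set $X$ is a closed inner ideal. In a real JBW$^*$-triple $W$ we have $\{z\}^\perp=W_0(r(z))$, where $r(z)$ is the range tripotent of $z$, and $W=J\oplus J^\perp$ for every weak$^*$ closed ideal $J$.

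Let $v$ be a tripotent and $x\in v+A_0(v)$. Then
\begin{align}
x\perp z\ &\Longrightarrow\ v\perp z,\label{inner}\\
\|x\pm y\|\leq1\ &\Longrightarrow\ y\perp v.\label{orth}
\end{align}
The first implication holds because $v=\{x,v,x\}$. For the second, $P_2(v)y=0$ because $v$ is an extreme point of the unit ball of $A_2(v)$, and then $P_1(v)y=0$ by \cite[Lemma 1.6]{FR1}.

A normal functional $\psi$ of norm one on $W$ has a support tripotent $s$. It satisfies $\psi=\psi P_2(s)$ and, for $\|x\|\leq1$,
\begin{equation}\label{supp}
\psi(x)=1\iff x\in s+W_0(s)
\end{equation}
(see \cite{FR1}; the real case follows on extending $\psi$ to the complexification). A non-zero tripotent $e$ is \emph{minimal} if $W^1(e)=\R e$. Equivalently, it is not a sum of two non-zero orthogonal tripotents. In this case $P^1(e)x=\phi_e(x)e$, and $\phi_e$ is the only functional of norm one taking the value $1$ at $e$ \cite{PS}. If $e\perp f$ are minimal, the JB-algebra $W^1(e+f)$ is $\R^2$ or a spin factor. So it is spanned by its projections other than $0$ and $e+f$, and all of these are minimal tripotents.

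By a \emph{factor} we mean a complex Cartan factor, regarded as a real triple, or a real form of one. The \emph{rank} of a triple is the supremum of the cardinalities of its orthogonal sets of non-zero elements. We use the following known facts \cite{BC,FMP,FR1,Kaup,Loos,PS}.
\begin{enumerate}[(F1)]
\item The \emph{socle} $E$ of a factor $C$, that is, the linear span of its minimal tripotents, is a weak$^*$ dense algebraic ideal. In particular, $C_2(g)+C_1(g)\subseteq E$ for every tripotent $g\in E$. Each element of $E$ is a finite positive combination of mutually orthogonal minimal tripotents. The functionals $\phi_e$ separate the points of $C$.
\item There is a linear map $x\mapsto\hat x$ from $E$ to the predual of $C$ such that $\hat e=c_e\phi_e$, with $c_e>0$, for every minimal $e$. (It is given by the real part of the trace form of the complexification, and $c_e$ is the rank of $e$ there.)
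\item All maximal orthogonal families of minimal tripotents in a factor have the same cardinality. A factor of rank one is isometric to a real Hilbert space.
\item The atomic part of $A''$ is a direct summand and an $\ell_\infty$-sum of factors $C_j$, and the projections $\rho_j:A\to C_j$ separate points. A \emph{factor representation} is a triple homomorphism $\rho:A\to C$ with weak$^*$ dense range in a factor. Each one is isomorphic to some $\rho_j$.
\item A real JB$^*$-triple of finite rank is isomorphic to a Hilbert space, and is a finite direct sum of factors equal to their socles \cite{BLPR}. Its finite subsets generate finite-dimensional subtriples, because a complex Cartan factor of finite rank is finite-dimensional, a spin factor, or of the form $B(H,\C^n)$.
\end{enumerate}

For orthogonal tripotents $e,f\in C$ we use the joint Peirce spaces $C_{11}=C_2(e)$, $C_{22}=C_2(f)$, $C_{12}=C_1(e)\cap C_1(f)$, $C_{10}=C_1(e)\cap C_0(f)$ and $C_{20}=C_0(e)\cap C_1(f)$.

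\begin{lemma}\label{rot}
Let $e,f$ be orthogonal minimal tripotents in a factor $C$.
\begin{enumerate}[$(a)$]
\item We have $0\neq C_{12}\subseteq C^1(e+f)+C^1(e-f)$.
\item After replacing $f$ by $-f$ if necessary, $C^1(e+f)$ contains a symmetry $s\in C_{12}$, and $Q(s)$ interchanges $C_{11}$ and $C_{22}$. Put $\delta=D(s,e)-D(e,s)$, $e_\theta=\exp(\theta\delta)e$ and $f_\theta=\exp(\theta\delta)f$. Then
\[
e_\theta+f_\theta=e+f,\qquad s_\theta:=e_\theta-f_\theta=\cos\theta\,(e-f)+\sin\theta\,s .
\]
\item $C_1(e)$ is the sum of the spaces $C_1(e)\cap C_1(f')$, where $f'$ runs over the minimal tripotents orthogonal to $e$.
\end{enumerate}
\end{lemma}

\begin{proof}
$(a)$ In a complex Cartan factor, $C_{12}\ne0$ by inspection (see \cite{Loos} in finite dimensions). For a real form, apply this to minimal tripotents of the complexification lying below $e$ and $f$. On $C_{12}$ the involutions $Q(e+f)$ and $Q(e-f)$ are opposite, which gives the inclusion.

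$(b)$ By $(a)$ we may suppose that $C^1(e+f)$ meets $C_{12}$ non-trivially. A unit vector $s$ in the intersection is a symmetry of this spin factor. Hence $D(s,s)=D(e+f,e+f)$, $Q(s)^2=P_2(e+f)$ and $Q(s)e=f$. By the Peirce rules, $Q(s)$ interchanges $C_{11}$ and $C_{22}$. The derivation $\delta$ satisfies $\delta e=s/2=-\delta f$ and $\delta s=f-e$, and the formulae follow.

$(c)$ It suffices to consider $y\in C_{10}$. The Jordan identity gives
\[
[D(e,s),D(s,e)]=D(e,e)-\tfrac12D(s,s).
\]
Since $D(e,s)y=0$, we obtain $y=4\{e,s,y'\}$ with $y'=\{s,e,y\}\in E\cap C_0(e)$. By (F1) and \eqref{inner}, $y'=\sum t_if_i$ with $f_i$ minimal and orthogonal to $e$. Finally, $\{e,s,f_i\}\in C_1(e)\cap C_1(f_i)$.
\end{proof}

The next lemma is false for Hilbertian factors, and it is the reason for excluding them.

\begin{lemma}\label{hered}
Let $C$ be a non-Hilbertian factor with socle $E$, and let $e\in C$ be a minimal tripotent. Suppose that a linear subspace $I\subseteq E$ contains $e$ and all minimal tripotents orthogonal to $e$. Suppose also that $C^1(e_1+e_2)\subseteq I$ whenever $e_1,e_2\in I$ are orthogonal minimal tripotents. Then $I=E$.
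\end{lemma}

\begin{proof}
We may assume that $C\neq\R$, so there is a minimal $f\perp e$. We have $E\cap C_0(e)\subseteq I$ by (F1), and $C_1(e)\subseteq I$ by Lemma \ref{rot}$(a)$ and $(c)$. Take $s$ as in Lemma \ref{rot}$(b)$. Since $e_{\pi/2},f_{\pi/2}\in C^1(e+f)\subseteq I$, the space $I$ contains $C^1(e_{\pi/2}-f_{\pi/2})=C^1(s)$. For $y\in C_{22}\subseteq I$ we have $y+Q(s)y\in C^1(s)$. Therefore $C_2(e)=Q(s)C_{22}\subseteq I$.
\end{proof}

\begin{lemma}\label{corner}
In the situation of Lemma \ref{rot}$(b)$, let $L:C_2(e+f)\to B$ be linear. Let $v_1,v_2\in B$ be orthogonal tripotents with $L(C_{11})\perp v_2$ and $L(C_{22})\perp v_1$, and put $v=v_1+v_2$. If $P_1(v)L$ vanishes on $C_{12}$ and on $C^1(s_\theta)$ for some $\theta\in(0,\pi/2]$, then $P_1(v)L=0$.
\end{lemma}

\begin{proof}
For $y\in C_{11}$, the element $y+Q(s_\theta)y$ lies in $C^1(s_\theta)$. Modulo $C_{12}$ it equals $(y+\cos^2\theta\,Q(e)y)+\sin^2\theta\,Q(s)y$. The map $P_1(v)L$ sends the first summand into $B_1(v_1)\cap B_0(v_2)$ and the second into $B_0(v_1)\cap B_1(v_2)$, so it annihilates both. As $y$ varies, these summands fill $C_{11}$ and $C_{22}$ respectively.
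\end{proof}

For rectangular matrices, the following proposition is contained in \cite{LTWW}.

\begin{proposition}\label{hom}
Let $E$ be the socle of a non-Hilbertian factor $C$, and let $\pi:E\to B$ be linear. If $\pi$ maps minimal tripotents to tripotents and preserves orthogonality between them, then $\pi$ is a triple homomorphism.
\end{proposition}

\begin{proof}
By (F1), $\pi$ preserves cubes, so we may assume that $C\ne\R$. For a tripotent $g\in E$, polarisation gives
\[
\pi\,\big(2D(g,g)+Q(g)\big)=\big(2D(\pi g,\pi g)+Q(\pi g)\big)\,\pi .
\]
The operator $2D(g,g)+Q(g)$ equals $3$ on $C^1(g)$, $1$ on $C^{-1}(g)+C_1(g)$, and $0$ on $C_0(g)$. Hence
\begin{equation}\label{eig}
\begin{gathered}
\pi(C^1(g))\subseteq B^1(\pi g),\qquad \pi(E\cap C_0(g))\subseteq B_0(\pi g),\\
P_0(\pi g)\,\pi\big(C_2(g)+C_1(g)\big)=0 .
\end{gathered}
\end{equation}

Let $e\perp f$ be minimal and put $v=\pi e+\pi f$. By Lemma \ref{rot}$(a)$ and \eqref{eig}, $\pi(C_{12})\subseteq B_2(v)$. Moreover, $P_0(\pi e)$ and $P_0(\pi f)$ vanish on $\pi(C_{12})$, so $\pi(C_{12})\subseteq B_1(\pi e)$. Lemma \ref{rot}$(c)$ now gives $\pi(C_1(e))\subseteq B_1(\pi e)$.

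Next, $\pi s$ is the difference of two orthogonal tripotents with sum $v$, so $\pi(C^1(s))\subseteq B_2(v)$. By Lemma \ref{corner}, $P_1(v)\pi$ vanishes on $C_2(e)$. Since $\pi(C_2(e))\perp\pi f$ and $P_0(\pi e)\pi(C_2(e))=0$, we get $\pi(C_2(e))\subseteq B_2(\pi e)$.

Thus $\pi D(e,e)=D(\pi e,\pi e)\pi$ for every minimal $e$. By (F1), the same holds with any $x\in E$ in place of $e$. The trilinear map $\pi\{a,b,c\}-\{\pi a,\pi b,\pi c\}$ is therefore antisymmetric in $(a,b)$ and symmetric in $(a,c)$. Since all transpositions are conjugate in the symmetric group, it is zero.
\end{proof}

\section{Isometries between real JB$^*$-triples}

We begin with an intrinsic form of splitting. A tripotent $w\in W$ is \emph{unitary} if $W_2(w)=W$.

\begin{proposition}\label{split}
An isometry $T:A\to B$ splits if, and only if, there is a triple homomorphism $\Phi:B_T\to A$ with $\Phi T=\mathrm{Id}_A$. If this holds and $A''$ has a unitary tripotent, then there is a tripotent $u\in B''$ such that $P_1(u)T=0$ and $P_2(u)T$ is a linear isometric triple homomorphism.
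\end{proposition}

\begin{proof}
Suppose that $T=\pi+S$ splits, and put $N=\pi(A)$. The closed subtriple $N\oplus N^\perp$ contains $B_T$, and we define $\Phi(n+n')=\pi^{-1}(n)$.

Conversely, let $J$ be the kernel of $\Phi'':B_T''\to A''$, and write $B_T''=J\oplus J'$ with $J'\perp J$. Then $\Phi''$ restricts to an isomorphism from $J'$ onto $A''$; let $\pi$ be its inverse. We have $Ta-\pi a\in J$ for all $a\in A$, so $T$ splits. If $w\in A''$ is unitary and $u=\pi w$, then $J'\subseteq B''_2(u)$ and $J\subseteq B''_0(u)$.
\end{proof}

We shall use Lindenstrauss' linearisation theorem \cite[Theorem 7.2]{BL}. It says that if a nonexpansive map from a Banach space $Y$ into a dual Banach space is linear on a subspace $Y_0$, then some linear contraction on $Y$ agrees with it on $Y_0$. Since $T(A)$ is not a subspace, a preliminary step is needed.

\begin{proposition}\label{lin}
Let $\rho:A\to C$ be a factor representation. Let $T:A\to B$ and $R:B\to C$ be nonexpansive, with $T(0)=0$ and $RT=\rho$. Then there is a linear contraction $R_1:B\to C$ with $R_1T=\rho$.
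\end{proposition}

\begin{proof}
Regard $C$ as a summand of $A''$. We first show that
\begin{equation}\label{affine}
R\Big(\sum\lambda_iTx_i\Big)=\sum\lambda_i\rho(x_i)
\end{equation}
for every convex combination $m=\sum\lambda_iTx_i$. Let $e\in C$ be minimal and $t,\varepsilon>0$. By local reflexivity there is $a\in A$ with $\phi_e(a)=1$ and $\|x_i+ta\|\leq(1+\varepsilon)\|x_i+te\|$ for all $i$. Then
\[
\phi_e(Rm)+t=\phi_e\big(Rm-RT(-ta)\big)\leq\|m-T(-ta)\|\leq(1+\varepsilon)\sum\lambda_i\|x_i+te\| .
\]
Since $\phi_e$ is the only norming functional of $e$, we have $\|x_i+te\|-t\to\phi_e(x_i)$ as $t\to\infty$. Letting $\varepsilon\to0$ and then $t\to\infty$ gives $\phi_e(Rm)\leq\sum\lambda_i\phi_e(x_i)$. Replacing $e$ by $-e$ gives equality, and \eqref{affine} follows from (F1).

Now fix $x_0=0,x_1,\dots,x_n\in A$, and let $m$ be the average of the $Tx_i$. Along a free ultrafilter on $\mathbb N$, put
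\[
R_0(y)=\text{weak}^*\text{-}\lim_k\,k\big(R(m+y/k)-R(m)\big)\qquad(y\in B).
\]
This map is nonexpansive, and \eqref{affine} gives $R_0(\sum\alpha_iTx_i)=\sum\alpha_i\rho(x_i)$ for all real $\alpha_i$. By Lindenstrauss' theorem, some linear contraction $B\to C$ maps each $Tx_i$ to $\rho(x_i)$. We take for $R_1$ a pointwise weak$^*$ cluster point of these contractions as the finite set increases.
\end{proof}

The following theorem carries most of the work. It does not require $T$ to be isometric.

\begin{theorem}\label{one}
Let $\rho:A\to C$ be a representation on a non-Hilbertian factor. Let $T:A\to B$ and $R:B\to C$ be nonexpansive, with $T(0)=0$ and $RT=\rho$. Then there is a triple homomorphism $\Phi:B_T\to C$ with $\Phi T=\rho$. If $R$ is linear, then $\Phi=R|_{B_T}$.
\end{theorem}

\begin{proof}
By Proposition \ref{lin} we may assume that $R$ is linear. Put $M=A''$ and $W=B''$, and extend $\rho$ and $R$ to normal maps on $M$ and $W$. We regard $\rho$ as the projection of $M$ onto a summand $C$, with socle $E$.

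We also extend $T$. Local reflexivity provides a net of linear maps $\sigma_i:X_i\to A$, where the finite-dimensional spaces $X_i$ increase to $M$, such that $\|\sigma_i\|\to1$, $\sigma_i$ fixes $X_i\cap A$, and $\sigma_ix\to x$ weak$^*$ for every $x\in M$. Define $Tx$ as the weak$^*$ limit of $T(\sigma_ix)$ along an ultrafilter refining the order filter. This gives a nonexpansive extension $T:M\to W$ with $RT=\rho$.

For a minimal $e\in C$, put $\psi_e=\phi_eR$. Since $\psi_eT=\phi_e$, this normal functional has norm one. Let $v_e\in W$ be its support tripotent. Note that $v_{-e}=-v_e$.

\emph{Step 1: increments of $T$.} Let $x,y\in M$ with $\phi_e(y)=\|y\|=t>0$. Then $\|T(x+y)-Tx\|\leq t=\psi_e(T(x+y)-Tx)$, so \eqref{supp} gives
\begin{equation}\label{inc2}
T(x+y)-Tx\in tv_e+W_0(v_e).
\end{equation}
If $y\in M_0(e)$ and $t=\|y\|>0$, then \eqref{inc2} applies to both $T(x+y)-T(x-te)$ and $Tx-T(x-te)$. Subtracting, we obtain
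\begin{equation}\label{inc0}
T(x+y)-Tx\perp v_e\qquad(x\in M,\ y\in M_0(e)).
\end{equation}
In particular, if $e\perp f$ are minimal, then $Te\perp v_f$. Hence $v_e\perp v_f$ by \eqref{inc2} and \eqref{inner}.

\emph{Step 2: the remainders are orthogonal to every $v_f$.} Fix $x\in M$, $t>0$ and a minimal $e\in C$, and put $z=T(x+te)-Tx-tv_e$. Consider the linear subspace
\[
I=\{y\in E:\ \hat yR=\hat yRP_0(r(z))\}.
\]
A minimal $f$ belongs to $I$ if, and only if, $v_f\perp z$. Indeed, if $f\in I$, then $P_0(r(z))v_f\in v_f+W_0(v_f)$ by \eqref{supp}, and \eqref{inner} applies. The converse holds because $\psi_f=\psi_fP_2(v_f)$. By Step 1, $I$ contains $e$ and every minimal $f\perp e$.

Let $e_1,e_2\in I$ be orthogonal and minimal. Put $g=e_1+e_2$ and $w=v_{e_1}+v_{e_2}$, so that $\|w\|=1$ and $w\perp z$. Let $p$ be a minimal projection of $C^1(g)$ and $q=g-p$. By (F2),
\[
c_p\psi_p(w)+c_q\psi_q(w)=\hat g(Rw)=c_{e_1}+c_{e_2}=\hat g(g)=c_p+c_q .
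\]
Hence $\psi_p(w)=1$, and $v_p\perp z$ by \eqref{supp} and \eqref{inner}. Therefore $C^1(g)\subseteq I$. Lemma \ref{hered} gives $I=E$, so $z\perp v_f$ for every minimal $f\in C$.

\emph{Step 3: the homomorphism.} Let $N$ be the weak$^*$ closed linear span of the $v_e$. Applying Step 2 repeatedly, we find that
\begin{equation}\label{sum}
T\Big(\sum t_ie_i\Big)\in\sum t_iv_{e_i}+N^\perp
\end{equation}
for all real $t_i$ and all minimal $e_i\in C$, orthogonal or not. Since $N\cap N^\perp=0$, the formula $\pi(\sum t_ie_i)=\sum t_iv_{e_i}$ defines a linear map $\pi:E\to N$. By Proposition \ref{hom} it is a triple homomorphism, and so $N$ is a subtriple.

Every $\psi_e$ vanishes on $N^\perp$, so $R(N^\perp)=0$. Now \eqref{sum} gives $R\pi=\mathrm{Id}_E$. By separate normality of the product, $R|_N$ is a triple homomorphism. Write $N=J\oplus J'$, where $J=\ker R|_N$ and $J'\perp J$, and decompose $v_e=j+j'$ accordingly. Then $\psi_e(j')=1$, so $j\perp v_e$ by \eqref{supp}, which forces $j=0$. Thus $N=J'$. The map $R|_N$ is therefore a normal isometry. Its range is weak$^*$ closed and contains $E$, so it is an isomorphism onto $C$. Its inverse extends $\pi$, and we denote it by $\pi$ as well.

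\emph{Step 4: arbitrary elements.} Let $x\in M$ and let $e\in C$ be minimal. Write $x=x'+x_0$, where $x_0=P_0(e)x$ and $x'\in E$. Then
\[
Tx-\pi\rho x=(Tx-Tx')+(Tx'-\pi x')-\pi\rho x_0 .
\]
The three terms are orthogonal to $v_e$ by \eqref{inc0}, by \eqref{sum}, and because $\rho x_0\perp e$, respectively. Hence $Tx-\pi\rho x\in N^\perp$. It follows that $B_T$ lies in the closed subtriple $N\oplus N^\perp$, on which $R$ is a triple homomorphism.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
Let $T:A\to B$ be an isometry, not necessarily linear or surjective, between real JB$^*$-triples. Consider the statements:
\begin{enumerate}[$(a)$]
\item $T$ splits;
\item there is a triple homomorphism $\Phi:B_T\to A$ with $\Phi T=\mathrm{Id}_A$;
\item $T(A)$ is a nonexpansive retract of $B_T$;
\item for every factor representation $\rho:A\to C$, the map $\rho T^{-1}:T(A)\to C$ has a nonexpansive extension to $B_T$.
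\end{enumerate}
Then $(a)\Leftrightarrow(b)\Rightarrow(c)\Rightarrow(d)$. If $A$ is admissible, all four statements are equivalent. If $A$ is not admissible, some linear isometry defined on $A$ satisfies $(d)$ and does not split.
\end{theorem}

\begin{proof}
Proposition \ref{split} gives $(a)\Leftrightarrow(b)$. Under $(b)$, the map $T\Phi$ is a nonexpansive retraction, and $(c)\Rightarrow(d)$ is clear.

Suppose that $(d)$ holds for each member of a separating family of representations $\rho_j:A\to C_j$ on non-Hilbertian factors. Theorem \ref{one} gives homomorphisms $\Phi_j:B_T\to C_j$ with $\Phi_jT=\rho_j$. The map $(\rho_j)$ identifies $A$ with a closed subtriple of the $\ell_\infty$-sum of the $C_j$. The homomorphism $(\Phi_j)$ maps $T(A)$, and hence $B_T$, into this subtriple. This proves $(b)$.

Now suppose that $A$ is not admissible, and let $(\rho_j)$ be the family in (F4). The common kernel $J$ of the non-Hilbertian $\rho_j$ is non-zero. So there is an index $k$, with $C_k$ Hilbertian, such that $\rho_k(J)\neq0$. As $C_k$ is reflexive, $\rho_k$ is onto. Thus $\rho_k(J)$ is an ideal of $C_k$ containing a minimal tripotent $e$. Since $(C_k)_0(e)=0$, we have $\rho_k(J)=C_k$.

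A real Hilbert space is a real JB$^*$-triple, with its own norm, for each of the products
\[
\tfrac12\big((x|y)z+(z|y)x\big)\qquad\text{and}\qquad(x|y)z+(z|y)x-(x|z)y
\]
(see \cite{Kaup}). The first satisfies the identity $Q(x)^2=D(x,x)Q(x)$, and the second satisfies $Q(x)^2=D(x,x)^2$. In $C_k$ these identities would force $(C_k)^{-1}(e)=0$ and $(C_k)_1(e)=0$, respectively. Since $\dim C_k\geq2$, one of them fails in $C_k$. Give every Hilbertian $C_j$ the product belonging to that identity, and leave the other factors unchanged. Let $B$ be the $\ell_\infty$-sum of the resulting triples and let $T=(\rho_j)$.

The coordinate projections show that $(d)$ holds. The set $T(J)$ lies in the sum of the modified factors, where the chosen identity is valid. If $(b)$ held, the homomorphism $\rho_k\Phi$ would carry this identity to $\rho_k(J)=C_k$, a contradiction.
\end{proof}

\begin{remark}
If $A$ is itself a Hilbertian factor, the last isometry is onto, so $(c)$ does not imply $(a)$ either. In the positive direction, let $A$ be admissible and let $T$ be a linear isometry onto the range of a contractive projection $P$ on $B$. Theorem \ref{one}, applied to the maps $\rho T^{-1}P$, gives $T\{a,b,c\}=P\{Ta,Tb,Tc\}$. By Theorem \ref{main}, $A$ is also isomorphic to a subtriple of $B''$. This is a real version of \cite{FR2}, and the case $P=\mathrm{Id}$ contains the theorem of \cite{FMP} quoted in the Introduction.
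\end{remark}

Call a real JB$^*$-triple \emph{flat} if it is isomorphic to a closed subtriple of some $C(K,\R)$. Every singly generated subtriple $A_a$ is flat. The next theorem therefore contains the main theorem of \cite{AP}.

\begin{theorem}\label{local}
Let $F$ be a closed subtriple of a real JB$^*$-triple $A$.
\begin{enumerate}[$(a)$]
\item Suppose that $F$ is flat, and let $T:A\to B$ be an isometry, not necessarily linear. Then there is a tripotent $u\in B''$ such that $P_1(u)T$ vanishes on $F$ and $P_2(u)T:F\to B''$ is a linear isometric triple homomorphism. In particular, \eqref{AP} holds on $F$. If $B$ is a real C$^*$-algebra, this homomorphism equals $T(\cdot)u^*u$.
\item If $F$ is not flat, there is a linear isometry $T:A\to C(K,\R)$ for which no tripotent $u$ satisfies \eqref{AP} on $F$.
\end{enumerate}
\end{theorem}

\begin{proof}
$(a)$ The non-zero point evaluations $\rho:F\to\R$ form a separating family of factor representations. Each $\rho T^{-1}$ is a nonexpansive real function on $T(F)$, so it extends to one on $B$ by McShane's formula. By the proof of Theorem \ref{main}, $T|_F$ splits. All Peirce $1$-spaces of $F''\subseteq C(K,\R)''$ vanish, so any maximal tripotent of $F''$ is unitary. Proposition \ref{split} now gives $u$. The remaining assertions follow from the Peirce rules, because $T(F)\subseteq B_2''(u)\oplus B_0''(u)$.

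$(b)$ Let $K$ be the dual unit ball of $A$ and let $T$ be the canonical embedding. The bidual of $C(K,\R)$ is of the form $C(\Omega,\R)$. There, \eqref{AP} says that $u^2T(\cdot)$ is an isometric triple homomorphism on $F$, so $F$ would be flat.
\end{proof}

\section{Isometries between triples of finite rank}

Our goal in this section is to obtain the retraction from a bound on the rank. Until Theorem \ref{rank}, $M$ is a finite-dimensional factor of rank $r\geq2$, and $B$ is a real JB$^*$-triple of finite rank.

Let $G$ be the identity component of the compact Lie group of triple automorphisms of $M$. The orbit $Gx$ of a tripotent is a compact connected analytic manifold. Its tangent space at $x$ is $M^{-1}(x)\oplus M_1(x)$. Indeed, differentiating $x^{[3]}=x$ gives one inclusion. For the other, the derivation $D(a,x)-D(x,a)$ sends $x$ to $2a$ if $a\in M^{-1}(x)$, and to $a/2$ if $a\in M_1(x)$.

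\begin{lemma}\label{analytic}
Let $e\in M$ be a minimal tripotent and let $\Omega$ be a non-empty open subset of $Ge$. Then $\Omega$ spans $M$. Every linear contraction $\pi:M\to B$ which maps $\Omega$ to non-zero tripotents is an injective triple homomorphism.
\end{lemma}

\begin{proof}
We first check the known fact that every minimal $e'$ lies in $\pm Ge$. Let $x$ maximise $\phi_{e'}$ on $Ge$. Then $\phi_{e'}$ vanishes on the tangent space, so $\phi_{e'}=\lambda\phi_x+\phi_{e'}P_0(x)$, and the norms of the two summands add up to one. As $\phi_{e'}$ is an extreme point of the dual ball, one summand vanishes. Hence either $e'=\pm x$ or, by \eqref{supp} and \eqref{inner}, $e'\perp x$. In the latter case, Lemma \ref{rot}$(b)$ with $\theta=\pi$ gives $e'\in\pm Gx$.

A polynomial map vanishing on $\Omega$ vanishes on $Ge$ by analyticity. Applied to linear functionals, this shows that $\Omega$ spans $M$. Applied to $(\pi x)^{[3]}-\pi x$, it shows that $\pi$ maps all minimal tripotents to tripotents. These are non-zero, by connectedness of $Ge$. By \eqref{orth}, $\pi$ preserves orthogonality between minimal tripotents, so it is injective by (F1). Proposition \ref{hom} completes the proof.
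\end{proof}

Every $y\in B$ of norm one is uniquely a sum $y=u(y)+z$, where $u(y)$ is a non-zero tripotent, $z\perp u(y)$ and $\|z\|<1$. A tripotent $w$ satisfies $w\leq u(y)$ if, and only if, $y-w\perp w$.

\begin{lemma}\label{cont}
Suppose that $u(y)$ is minimal. If $y'\to y$ with $\|y'\|=1$, then $u(y')\to u(y)$, and $u(y')$ is eventually minimal.
\end{lemma}

\begin{proof}
Given $\varepsilon>0$, fix an odd $n$ with $\|y^{[n]}-u(y)\|<\varepsilon$. For $y'$ near $y$, the element $w=(y')^{[n]}$ satisfies $\|w-u(y)\|<\varepsilon$, so $\|w^{[3]}-w\|=O(\varepsilon)$. The coefficients of $w$ in its spectral resolution are thus within $O(\varepsilon)$ of $0$ or $1$. Rounding them gives a tripotent $w'\geq u(y')$ with $\|w'-u(y)\|=O(\varepsilon)$. For small $\varepsilon$, the projections $P^1(w')$ and $P^1(u(y))$ are at distance less than one, so they have the same rank. Hence $w'$ is minimal and equals $u(y')$.
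\end{proof}

Fix a linear isometry $L:M\to B$. For a non-zero tripotent $g\in M$, put $u_g=u(Lg)$ and $z_g=Lg-u_g$. By \eqref{orth},
\begin{equation}\label{ug}
L(M_0(g))\perp u_g .
\end{equation}
So if $g\perp h$, then $u_g\perp u_h$ and $z_g+z_h\perp u_g+u_h$. Consequently
\[
u_{g+h}=u_g+u_h+w(g,h),
\]
where $w(g,h)$ is a tripotent orthogonal to $u_g$ and $u_h$. It is non-zero exactly when $\|z_g+z_h\|=1$.

We call a pair $(e,f)$ of orthogonal minimal tripotents \emph{good} if $u_e$ and $u_f$ are minimal and $\|z_e\pm z_f\|<1$. This condition does not depend on signs. By Lemma \ref{cont}, it is an open condition. Good pairs will be found by counting multiplicities, in the spirit of \cite{CLP}.

\begin{lemma}\label{count}
Let $e_1,\dots,e_r$ be mutually orthogonal minimal tripotents. Suppose that, for each $k\geq2$, either $u_{e_k}$ is not minimal or $w(e_1,e_k)\neq0$. Then $u_{e_1+\dots+e_r}$ is a sum of $2r-1$ non-zero orthogonal tripotents. In particular, if $B$ has rank at most $2r-2$, there is a good pair.
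\end{lemma}

\begin{proof}
Put $g_k=e_1+\dots+e_k$. It suffices to show that, for $k\geq2$, the tripotent $u_{g_k}-u_{g_{k-1}}=u_{e_k}+w(g_{k-1},e_k)$ is not minimal. Suppose that it is. Then $u_{e_k}$ is minimal, $w(g_{k-1},e_k)=0$, and $w:=w(e_1,e_k)\neq0$. We have
\[
w\leq u_{e_1+e_k}\leq u_{g_k}=u_{g_{k-1}}+u_{e_k}\qquad\text{and}\qquad w\perp u_{e_k}.
\]
Hence $w\leq u_{g_{k-1}}$, and $w\perp Le_k$ by \eqref{ug}. Therefore $Le_1-w=(L(e_1+e_k)-w)-Le_k$ is orthogonal to $w$. This means that $w\leq u_{e_1}$, contradicting $w\perp u_{e_1}$.

Suppose now that there is no good pair. Take $r$ orthogonal minimal tripotents, numbered so that $u_{e_1}$ is minimal if any $u_{e_k}$ is. After changing the signs of some $e_k$, the hypothesis above holds. So $B$ has rank at least $2r-1$.
\end{proof}

\begin{lemma}\label{good}
Let $(e,f)$ be a good pair, $v=u_e+u_f$, and $\pi_0=P_2(v)L|_{M_2(e+f)}$. If $x\in M_2(e+f)$ is a minimal tripotent and $u_x$ is minimal, then $u_x=\pi_0x$ and $z_x\perp v$.
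\end{lemma}

\begin{proof}
Choose the sign of $f$ as in Lemma \ref{rot}$(b)$. Let $h=e\pm f$, so that $u_h=u_e\pm u_f$. Let $p$ be a minimal projection of $M^1(h)$ and $q=h-p$. Then $u_p$ and $u_q$ are non-zero orthogonal projections of $B^1(u_h)$, which is $\R^2$ or a spin factor. So $u_p+u_q=u_h$. Since $z_p$ is orthogonal to $u_p$ and $u_q$, we get $P_1(v)Lp=0$. Thus $P_1(v)L$ vanishes on $M^1(e\pm f)$, and hence on $M_{12}$.

For small $\theta>0$ the pair $(e_\theta,f_\theta)$ is good, and we have just seen that $u_{e_\theta}+u_{f_\theta}=v$. The same argument shows that $P_1(v)L$ vanishes on $M^1(s_\theta)$. By \eqref{ug} and Lemma \ref{corner},
\[
L=\pi_0+S_0\quad\text{on }M_2(e+f),\qquad\text{where }S_0=P_0(v)L .
\]

The triple $M_2(e+f)$ is a factor of rank two. Indeed, $e$ and $f$ lie in the same simple summand because $M_{12}\neq0$, and no non-zero element is orthogonal to both. Let $(e',f')$ be the image of $(e,f)$ under an automorphism of this factor close to the identity. Then $(e',f')$ is good. Moreover, $S_0e'$ and $S_0f'$ are close to $z_e$ and $z_f$, so they have norm less than one. Hence $u_{e'},u_{f'}\in B_2(v)$. The element $\pi_0e'-u_{e'}=z_{e'}-S_0e'$ of $B_2(v)$ is then orthogonal to $v'=u_{e'}+u_{f'}$. Since $v'$ is close to $v$, the operator $D(v',v')$ is injective on $B_2(v)$. So $\pi_0e'=u_{e'}$.

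By Lemma \ref{analytic}, $\pi_0$ is an injective triple homomorphism. For $x$ as in the statement, $\pi_0x$ is a non-zero tripotent orthogonal to $S_0x$, so $\pi_0x\leq u_x$. Minimality gives $u_x=\pi_0x$, and then $z_x=S_0x$.
\end{proof}

A single good pair is enough to split $L$.

\begin{proposition}\label{glue}
If $(e,f)$ is a good pair, then $L$ splits as $\pi+S$. Moreover, there is a non-empty open set $\Omega\subseteq Ge$ such that $u_x$ is minimal and equals $\pi x$ for all $x\in\Omega$.
\end{proposition}

\begin{proof}
Choose the sign of $f$ as in Lemma \ref{rot}$(b)$. Let $V$ be a neighbourhood of the identity in $G$ such that $(ke,kf)$ is good for all $k\in VV$. Let $G_1$ be the stabiliser of $e$, and let $G_2$ be the subgroup leaving $M_2(e+f)$ invariant. The derivation $D(a,f)-D(f,a)$ is tangent to $G_1$ if $a\in M_{20}$, and to $G_2$ if $a\in M^{-1}(f)+M_{12}$. Therefore the map $G_1\times G_2\to Gf$, $(k,h)\mapsto khf$, is a submersion at the identity. So there is an open neighbourhood $U\subseteq V$ of the identity such that
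\[
\alpha^{-1}\beta f\in(G_1\cap V)\,G_2f\qquad(\alpha,\beta\in U).
\]

Given $\alpha,\beta\in U$, write $\beta f=\alpha khf$ accordingly. Both $\alpha e=\alpha ke$ and $\beta f$ belong to $M_2(\alpha ke+\alpha kf)$, and the pair $(\alpha ke,\alpha kf)$ is good. Lemma \ref{good} gives $z_{\alpha e}\perp u_{\beta f}$. Thus $z_{\alpha e}\in N^\perp$, where $N$ is the linear span of $\{u_{\beta f}:\beta\in U\}$.

By Lemma \ref{rot}$(b)$, $\alpha e$ is a linear combination of three elements $\alpha f_\theta=\alpha\exp(\theta\delta)f$ with $\alpha\exp(\theta\delta)\in U$. The map $\pi_0$ of the good pair $(\alpha e,\alpha f)$ is linear, so Lemma \ref{good} gives $u_{\alpha e}\in N$. The open set $\Omega=Ue$ spans $M$, and hence $L(M)\subseteq N\oplus N^\perp$. Let $\pi$ be the component of $L$ in $N$. It is a linear contraction with $\pi x=u_x$ on $\Omega$, and Lemma \ref{analytic} applies.
\end{proof}

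\begin{theorem}\label{rank}
Let $A$ be a real or complex Cartan factor of finite rank $r\geq2$, and let $T:A\to B$ be an isometry into a real JB$^*$-triple. Then $T$ splits in each of the following cases:
\begin{enumerate}[$(a)$]
\item $B$ has rank at most $2r-2$;
\item $A$ and $B$ are complex, $T$ is complex linear, and $B$ has a unitary tripotent and rank at most $2r-1$.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix orthogonal minimal tripotents $e_1,\dots,e_r\in A$, and non-zero elements of $A_1(e_1)\cap A_1(e_k)$ for $k\geq2$. Consider the finite-dimensional subtriples $M$ containing all of these, taken complex in case $(b)$. By (F5) they form a directed family with union $A$. Each $M$ is a factor of rank $r$, since the $e_k$ lie in one simple summand and no non-zero element is orthogonal to all of them. If every $T|_M$ splits, the homomorphisms given by Proposition \ref{split} are compatible and contractive, and together they define $\Phi$ on $B_T$. So we may assume that $A=M$.

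$(a)$ By Figiel's theorem \cite{Fi}, $T^{-1}$ extends to a linear contraction on the span of $T(M)$. So for every minimal $x\in M$ there is $\psi_x\in B'$ with $\|\psi_x\|=1$ and $\psi_xT=\phi_x$. By (F5) and Rademacher's theorem, $T$ has a derivative $L$ at some point. It is a linear contraction with $\psi_xL=\phi_x$ for all minimal $x$, and hence an isometry. Lemma \ref{count} and Proposition \ref{glue} provide $\pi$ and $\Omega$.

Let $x\in\Omega$. We have $\psi_x(Lx)=1$ and $\|z_x\|<1$, so $\psi_x(u_x)=1$. Since $u_x=\pi x$ is minimal, $\psi_x=\phi_{\pi x}$. Thus
\begin{equation}\label{fig}
\phi_{\pi x}T=\phi_x\qquad(x\in\Omega).
\end{equation}

By (F2) and (F5), $(b|c)=\hat c(b)$ is a positive definite bilinear form on $B$. For a non-zero tripotent $v$, the functional $\chi_v=\hat v/\hat v(v)$ has norm one and satisfies $\chi_v(v)=1$. Define a linear map $R:B\to M$ by
\[
(\pi Rb\,|\,\pi y)=(b\,|\,\pi y)\qquad(y\in M).
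\]
For minimal $x\in M$ we have $\chi_{\pi x}\pi=\phi_x$, by uniqueness of the norming functional. Hence $\phi_xR=\chi_{\pi x}$. Since the $\phi_x$ norm $M$, the map $R$ is a contraction. For $x\in\Omega$ we have $\chi_{\pi x}=\phi_{\pi x}$, so \eqref{fig} reads $\phi_xRT=\phi_x$. These functionals separate the points of $M$, by (F2) and Lemma \ref{analytic}. Therefore $RT=\mathrm{Id}_M$, and $T$ splits by Theorem \ref{main}.

$(b)$ Take $L=T$. By Proposition \ref{glue} we may suppose that there is no good pair. Let $e\perp f$ be minimal, with $u_e$ and $u_f$ minimal. For $|\lambda|=1$ put $y_\lambda=z_e+\lambda z_f$, so that $\|y_\lambda\|\leq1$. On a finite-dimensional complex subtriple containing $z_e$ and $z_f$, the trigonometric polynomial $\det(\mathrm{Id}-D(y_\lambda,y_\lambda))$ vanishes exactly when $\|y_\lambda\|=1$. If it were not identically zero, some pair $(e,\lambda f)$ would be good. Hence $w(e,f)\neq0$.

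It follows that Lemma \ref{count} applies, after renumbering, to every family $e_1,\dots,e_r$ of orthogonal minimal tripotents. So for $g=\sum\lambda_ie_i$ with $|\lambda_i|=1$, the tripotent $u_g$ is maximal in $B$, and $Lg=u_g$. In a complex JB$^*$-triple of finite rank with a unitary tripotent, all maximal tripotents are unitary (see \cite{Loos} and (F5)). Therefore
\[
\sum_{i,j}\lambda_i\overline{\lambda_j}\,D(Le_i,Le_j)=\mathrm{Id}\qquad(|\lambda_1|=\dots=|\lambda_r|=1).
\]
Comparing Fourier coefficients shows that the $Le_i$ are mutually orthogonal. Their sum is a tripotent, so each of them is a tripotent. By (F3) and Proposition \ref{hom}, $L$ is a triple homomorphism, and in particular it splits.
\end{proof}

Neither bound can be raised, whatever the value of $r$. The example below is a compression of the kind used in \cite[Proposition 4.1]{CLP}.

\begin{example}\label{sharp}
Let $\mathbb F=\R$ or $\C$, $r\geq2$, and $H=\mathbb F^r\oplus\mathbb F^r$. Put $\omega=(\epsilon_1,\epsilon_2)\in H$, where $\epsilon_1,\epsilon_2$ are the first two basis vectors of $\mathbb F^r$. Let $P$ be the orthogonal projection onto $H_0=\omega^\perp$. The triple $B=B(H,H_0)$ has rank $2r-1$. Define
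\[
T:M_r(\mathbb F)\to B,\qquad Tx=P\tilde x,\quad\text{where }\tilde x=x\oplus x .
\]
The operator $\tilde x^*$ attains its norm at every unit vector of some two-dimensional subspace, and this subspace meets $H_0$. So $T$ is an $\mathbb F$-linear isometry.

Suppose that $T=\pi+S$ splits. Then $q=\pi(1)$ is a non-zero tripotent below $T(1)=P$, and hence a projection. Since $\pi x\in B_2(q)$ and $Sx\perp q$, we have $q\tilde x=qTx=\pi x=(\pi x)q$. Thus $qH\subseteq\omega^\perp$ is invariant under every $\tilde x^*$, and so it is orthogonal to every $\tilde x\omega$. These vectors fill $H$, so $q=0$, a contradiction.

Hence $2r-2$ is optimal in Theorem \ref{rank}$(a)$. By Proposition \ref{split}, splitting depends only on $B_T$. Regarding $T$ as a map into $B(H)=M_{2r}(\C)$ therefore shows that $2r-1$ is optimal in Theorem \ref{rank}$(b)$.
\end{example}

\end{document}
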